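\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of $L^2$-flattening on curves]{A Short Proof of \texorpdfstring{$L^2$}{L2}-Flattening for Self-similar Measures on Non-degenerate Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Algom and Khalil proved that the image $\nu$ of a non-atomic self-similar measure on a non-degenerate curve in $\R^d$ satisfies $\norm{\hat\nu}_{L^p(B(R))}^p=O_\e(R^\e)$ when $p$ is large in terms of $\e$. We give a short, self-contained proof, which uses neither Tsujii's large deviations estimate nor an inverse theorem. It yields $p=O(\e^{-1}\log \e^{-1})$, and it also applies to Ahlfors regular measures.
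\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
Fix $d\geq2$ and an open interval $U\subseteq\R$. A $C^d$ curve $Q:U\to\R^d$ is \emph{non-degenerate} if the function
\begin{equation}\label{eq:det}
x\mapsto \det[Q^{(1)}(x)\ Q^{(2)}(x)\ \cdots\ Q^{(d)}(x)]
\end{equation}
has no zeros. A real analytic curve is \emph{non-trapped} if this function is not identically zero. A Borel probability measure $\mu$ on $\R$ is \emph{self-similar} if $\mu=\sum_{i=1}^n \mathbf p_i\, f_i\mu$ for some weights $\mathbf p_i>0$ and affine maps $f_i$ with $0<|f_i'|<1$. Here $f\mu$ denotes the pushforward of $\mu$ by $f$. No separation condition is imposed.

The aim of this paper is to give an elementary proof of the following theorem of Algom and Khalil \cite[Theorem 1.1]{AK}.

\begin{thm}\label{thm:main}
Suppose that $\mu$ is a non-atomic self-similar measure with $\supp\mu\subset U$, and that $Q:U\to\R^d$ is a non-degenerate $C^d$ curve or a non-trapped analytic curve. Put $\nu=Q\mu$. Then for every $\e>0$ there is $p>1$ such that
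\begin{equation}\label{eq:flat}
\int_{B(R)}|\hat\nu(\xi)|^p\,d\xi=O_\e(R^\e)\qquad\text{for all }R\geq1,
\end{equation}
where $B(R)=[-R,R]^d$. As $\e\to0$, one can take $p=O_{\mu,Q}(\e^{-1}\log\e^{-1})$.
\end{thm}

The integral is at most $(2R)^d$, so for $\e\leq d$ the estimate extends to all $R>0$. In \cite{AK}, non-degenerate curves are assumed to be $C^{d+1}$, and no bound on $p$ is stated. For the consequences of \eqref{eq:flat} for $L^q$-dimensions of convolutions, see \cite[Corollary 1.2]{AK}.

Self-similarity enters the proof through a single lemma, and we get a second result at little cost. A compactly supported probability measure $\mu$ on $\R$ is \emph{Ahlfors regular} if there is $s>0$ with $\mu([x-r,x+r])\asymp r^s$ for all $x\in\supp\mu$ and $0<r\leq1$.

\begin{thm}\label{thm:AD}
Theorem~\ref{thm:main} remains true when $\mu$ is Ahlfors regular instead of self-similar.
\end{thm}

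This answers a question from \cite[Section 1.2]{AK} in all dimensions. The case of strictly convex planar graphs is due to Algom and Orponen \cite{AO}.

\subsection{Prior results}
For the self-similar measure $\mu$ itself, \eqref{eq:flat} is equivalent to a large deviations estimate of Tsujii \cite{Ts}. Special cases are due to Kaufman \cite{Ka} and to Feng, Nguyen and Wang \cite{FNW}, and Mosquera and Shmerkin \cite{MS} gave effective bounds when the contraction ratios are equal. Rossi and Shmerkin \cite{RS} treated uniformly perfect measures on $\R$, and Khalil \cite{Kh} treated affinely non-concentrated measures on $\R^d$. Both works rest on inverse theorems from additive combinatorics. Neither covers $\nu$, which concentrates near a tangent line at every small scale.

We know of two earlier approaches to \eqref{eq:flat} on curves. Algom and Khalil \cite{AK} argue by induction on $d$ and split the frequencies into two regions. In one region they prove pointwise decay, first on the moment curve, where $\nu$ is self-affine, and then in general by Taylor expansion. Both regions require Tsujii's estimate, and the induction also uses a result from \cite{Kh}. Banaji and Yu \cite{BY} have since obtained pointwise decay for analytic maps by another method, which also takes the flattening of $\mu$ as an input.

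Algom and Orponen \cite{AO} prove \eqref{eq:flat} for uniformly perfect measures on strictly convex planar graphs. They apply Shmerkin's inverse theorem \cite{Sh}, through \cite{RS}, along two transverse tangent directions, and iterate over the scales $\delta,\delta^{1/2},\delta^{1/4},\dots$.

Our proof of Theorem~\ref{thm:main} uses none of these results. It has no induction on $d$ and no division of the frequencies, and it does not require $Q$ to have the form $(x,g(x))$. On the other hand, it does not give the pointwise decay of \cite{AK,BY}, and we do not treat all the uniformly perfect measures of \cite{AO}.

\subsection{On the proof of Theorem~\ref{thm:main}}\label{sec:outline}
All vector norms below are max norms, and matrices carry the corresponding operator norm. An affine change of the parameter preserves the hypotheses and leaves $\nu$ unchanged. We may therefore assume that the convex hull of the compact set $\supp\mu$ is $[0,1]$, so that $[0,1]\subset U$.

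Let $\lambda=\min_i|f_i'|$, and write $f_\omega=f_{\omega_1}\circ\dots\circ f_{\omega_k}$ for a finite word $\omega$. For $0<\tau\leq1$, a \emph{$\tau$-piece} is a measure $f_\omega\mu$ with $\lambda\tau<|f_\omega'|\leq\tau$. The empty word shows that $\mu$ is a $1$-piece.

The proof has two ingredients. The first concerns the linear map
\[
L:\R^{N\times d}\to\R^d,\qquad L(x)=\sum_{i=1}^N(-1)^i\,(x_{i1},\dots,x_{id}).
\]
It says that $L$ spreads out any product of pieces almost perfectly, and that this survives a small Lipschitz perturbation.

\begin{prop}\label{prop:sum}
There is $\kappa=\kappa(\mu)\in(0,1)$ with the following property. For $d\geq1$ and $0<\e\leq1/2$ there is $N_0=O_{\mu,d}(\e^{-1}\log\e^{-1})$ such that, for $N\geq N_0$ and $0<\tau\leq 1$, if $\eta$ is a product of $\tau$-pieces on $\R^{N\times d}$ and $F:\supp\eta\to\R^d$ differs from $L$ by a $\kappa^N$-Lipschitz map, then
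\[
\eta\{\norm{F}\leq r\}\ll_N (r/\tau)^{d-\e}\qquad\text{for all }r>0.
\]
\end{prop}

The second says that the tangent vectors at $d$ random points are rarely close to being linearly dependent. For $a\in[0,1]^d$ let
\[
M(a)=[Q'(a_1)\ \cdots\ Q'(a_d)],
\]
and set $\norm{M(a)^{-1}}=\infty$ when this matrix is singular.

\begin{prop}\label{prop:tangent}
There is $\beta>0$ such that $\mu^{\otimes d}\{a:\norm{M(a)^{-1}}>1/\delta\}\ll\delta^\beta$ for all $\delta>0$.
\end{prop}

The theorem follows from these by one linearization, at the coarse scale $R^{-\e}$. We also use two standard lemmas, which are proved in Section~\ref{sec:prelim}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:sum} and~\ref{prop:tangent}}]
Fix $0<\e\leq1/2$, and let $N$ be the least even integer exceeding both $N_0$ and $2d/(\e\beta)$. We prove \eqref{eq:flat} with $p=dN$ and with $2d\e$ in place of $\e$, which suffices. Since $|\hat\nu|\leq1$, we may assume that $R$ is large in terms of $\e$.

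Put $\tau=R^{-\e}$. By Lemma~\ref{lem:pieces}, $\mu$ is a finite convex combination of $\tau$-pieces. Multiplying out gives convex combinations
\[
\mu^{\otimes d}=\sum_\sigma w_\sigma\,\sigma,\qquad
\hat\nu^{\,d}=\sum_\sigma w_\sigma\Phi_\sigma,\qquad\text{where }\ \Phi_\sigma=\prod_{j=1}^d\widehat{Q\sigma_j}
\]
and each $\sigma=\sigma_1\otimes\dots\otimes\sigma_d$ is a product of $\tau$-pieces. Call $\sigma$ \emph{good} if $\norm{M(a)^{-1}}\leq\tau^{-1/2}$ for some $a\in\supp\sigma$. By Proposition~\ref{prop:tangent}, the other $\sigma$ have total weight $O(\tau^{\beta/2})$.

Fix a good $\sigma$ and such a point $a$. Let $\eta=\sigma^{\otimes N}$, so that the coordinate $x_{ij}$ has law $\sigma_j$, and define
\[
S(x)=\sum_{i=1}^N\sum_{j=1}^d(-1)^iQ(x_{ij}),\qquad F=M(a)^{-1}S.
\]
Then
\[
F(x)-L(x)=M(a)^{-1}\sum_{i,j}(-1)^i\big(Q(x_{ij})-x_{ij}\,Q'(a_j)\big).
\]
Since $Q$ is $C^2$, we have $Q'-Q'(a_j)=O(\tau)$ on the convex hull of $\supp\sigma_j$. Hence $F-L$ has Lipschitz constant $O(N\tau^{1/2})$ on $\supp\eta$, and this is below $\kappa^N$ for large $R$.

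As $N$ is even, the Fourier transform of the measure $S\eta$ is $|\Phi_\sigma|^N\geq0$. Lemma~\ref{lem:esseen}(2) and Proposition~\ref{prop:sum} therefore give
\begin{align*}
\int_{B(R)}|\Phi_\sigma|^N
&\ll R^d\,\eta\{\norm S\leq R^{-1}\}
\leq R^d\,\eta\{\norm F\leq R^{-1}\tau^{-1/2}\}\\
&\ll_N R^d\,(R^{-1}\tau^{-3/2})^{d-\e}
\leq R^{\e}\tau^{-3d/2}\leq R^{2d\e}.
\end{align*}
For the other $\sigma$ we use $|\Phi_\sigma|\leq1$. By the triangle inequality,
\[
\norm{\hat\nu^{\,d}}_{L^N(B(R))}\ll_N R^{2d\e/N}+R^{d/N-\e\beta/2}.
\]
The last term is at most $1$ by the choice of $N$. Taking $N$-th powers finishes the proof.
\end{proof}

Several of the ideas involved are borrowed. Linearizing on the pieces of a self-similar measure goes back to Kaufman \cite{Ka}. Convolving $d$ measures on a curve in $\R^d$ is classical in restriction theory (see e.g.\ \cite{Ch85}), and transverse tangent directions were used for flattening in \cite{AO}. Proposition~\ref{prop:tangent} comes from a standard sublevel set argument; compare \cite{CCW}, and see \cite{KLW,BY} for related bounds for fractal measures.

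The closest relative of Proposition~\ref{prop:sum} is Hochman's entropy analysis of repeated convolutions \cite[Section 4.2]{Ho}, which applies the Berry--Esseen theorem to components at each scale. We use Cram\'er's condition instead. A sum of $N$ independent $t$-pieces lives in an interval of length $Nt$, and Cram\'er's condition shows that it is spread out down to the scale $\kappa^Nt$. So we can refine the scale by a factor exponential in $N$, while losing only a factor polynomial in $N$. A $\kappa^N$-Lipschitz perturbation is too small to affect this step, whatever the value of $t$. This is why a single linearization is enough.

\subsection{Notation}
We write $A\ll B$ or $A=O(B)$ if $|A|\leq CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. The constant may depend on $d$, $Q$, $\mu$ and the maps $f_i$. Any further dependence is shown by a subscript. The Fourier transform is $\hat\theta(\xi)=\int e^{2\pi i\xi\cdot x}\,d\theta(x)$. Convex combinations have strictly positive coefficients.

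\section{Preliminaries}\label{sec:prelim}

\subsection{Self-similar measures}
The following lemma contains all that we need to know about $\mu$. Part (3) is Cram\'er's condition, and it defines the constant $\kappa$ of Proposition~\ref{prop:sum}.

\begin{lem}\label{lem:pieces}
There is $\kappa\in(0,1)$ such that, for $0<\tau\leq1$, every $\tau$-piece $\sigma$ has these properties.
\begin{enumerate}
\item It is supported in a subinterval of $[0,1]$ of length at most $\tau$.
\item For each $0<t\leq\tau$, it is a finite convex combination of $t$-pieces.
\item It satisfies $|\hat\sigma(\xi)|\leq\kappa$ whenever $|\xi|\geq1/\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $f_\omega(\supp\mu)\subseteq\supp\mu$. For (2), start from $\sigma$ and keep replacing any term $f_\omega\mu$ with $|f_\omega'|>t$ by $\sum_i\mathbf p_i\,f_{\omega i}\mu$. The process stops, and all the final ratios lie in $(\lambda t,t]$.

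If $|\hat\mu(\xi)|=1$ for some $\xi\neq0$, then $\mu$ is carried by a translate of $\xi^{-1}\Z$. This is impossible, since $\mu$ has no atoms. By continuity, there is $\kappa\in(0,1)$ with $|\hat\mu(\xi)|\leq\kappa$ for $\lambda\leq|\xi|\leq1$. Now let $|\xi|\geq1/\tau$ and apply (2) with $t=1/|\xi|$. Every $t$-piece satisfies $|\widehat{f_\omega\mu}(\xi)|=|\hat\mu(f_\omega'\xi)|\leq\kappa$, and (3) follows.
\end{proof}

\subsection{Small balls vs Fourier transforms}
We need Esseen's inequality \cite{Es} and its familiar converse.

\begin{lem}\label{lem:esseen}
Let $\theta$ be a probability measure on $\R^d$, $d\geq1$, and let $R>0$. With constants depending only on $d$:
\begin{enumerate}
\item $\theta(y+B(1/R))\ll R^{-d}\int_{B(R)}|\hat\theta|$ for every $y\in\R^d$;
\item if $\hat\theta\geq0$, then $\int_{B(R)}\hat\theta\ll R^d\,\theta(B(1/R))$.
\end{enumerate}
\end{lem}

\begin{proof}
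Translating $\theta$ does not change $|\hat\theta|$, so in (1) we may take $y=0$. Let $\psi$ be an even smooth function supported in $B(1)$ with $\hat\psi\geq\mathbf 1_{B(1)}$. A large multiple of the self-convolution of a narrow even bump function will do. The two claims follow, respectively, from the identities
\[
\int\hat\psi(Rx)\,d\theta(x)=R^{-d}\int\psi(\xi/R)\,\hat\theta(\xi)\,d\xi,
\qquad
\int\hat\psi(\xi/R)\,\hat\theta(\xi)\,d\xi=R^d\int\psi(Rx)\,d\theta(x).\qedhere
\]
\end{proof}

\section{Nearly linear sums: proof of Proposition~\ref{prop:sum}}

Let $\eta$ and $F$ be as in the proposition, and put $\rho=\kappa^N$. We compare two scales and then iterate.

\begin{lem}\label{lem:step}
There is $C\geq1$, depending only on $d$, such that
\[
\eta\{\norm F\leq\rho t\}\leq C\rho^d\;\eta\{\norm F\leq3Nt\}\qquad\text{for all }0<t\leq\tau.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pieces}(2), $\eta$ is a convex combination of products of $t$-pieces, each supported in $\supp\eta$. Both sides of the inequality are linear in $\eta$, so we may assume that $\eta$ is itself a product of $t$-pieces. Its support then has diameter at most $t$. We may also assume that $\norm{F(b)}\leq\rho t$ for some $b\in\supp\eta$, since otherwise the left side is zero.

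The map $F$ is $(N+1)$-Lipschitz, so $\norm F\leq3Nt$ on all of $\supp\eta$. Thus the right side equals $C\rho^d$.

For the left side, let $x\in\supp\eta$ satisfy $\norm{F(x)}\leq\rho t$. As $F-L$ is $\rho$-Lipschitz,
\[
\norm{L(x)-L(b)}\leq\norm{F(x)-F(b)}+\rho t\leq3\rho t.
\]
Under $\eta$, the $d$ coordinates of $L(x)$ are independent. Each is a signed sum of $N$ independent variables whose laws are $t$-pieces. By Lemma~\ref{lem:pieces}(3), its law $\theta$ satisfies $|\hat\theta(\xi)|\leq\rho$ for $|\xi|\geq1/t$. Lemma~\ref{lem:esseen}(1), in dimension one and with $R=1/(3\rho t)$, gives for every $y\in\R$
\[
\theta([y-3\rho t,\,y+3\rho t])\ll\frac1R\Big(\frac2t+2R\rho\Big)=8\rho,
\]
with an absolute implied constant. Multiplying over the $d$ coordinates bounds the left side by $C\rho^d$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sum}}]
Choose $N_0=O(\e^{-1}\log\e^{-1})$ so that $C(3N)^d\kappa^{\e N}\leq1$ for all $N\geq N_0$. For such $N$, the number $q=\rho/(3N)$ satisfies $C\rho^d\leq q^{d-\e}$. Writing $m(r)=\eta\{\norm F\leq r\}$, we get from Lemma~\ref{lem:step} that
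\[
m(qr)\leq q^{d-\e}\,m(r)\qquad\text{for all }0<r\leq\tau.
\]
Hence $m(q^k\tau)\leq q^{k(d-\e)}$ for all $k\geq0$. Since $m$ is non-decreasing and at most $1$, it follows that $m(r)\leq q^{-d}(r/\tau)^{d-\e}$ for all $r>0$.
\end{proof}

\section{Transversality of tangents: proof of Proposition~\ref{prop:tangent}}

This is the only section that uses the hypothesis on the determinant \eqref{eq:det}. Let $\Sigma=\{u\in\R^d:\norm u=1\}$.

\begin{lem}\label{lem:sublevel}
There is $\beta>0$ such that $\mu\{x:|u\cdot Q'(x)|\leq\delta\}\ll\delta^\beta$ for all $u\in\Sigma$ and $\delta>0$.
\end{lem}

\begin{proof}
First, there is $s>0$ such that $\mu(I)\ll|I|^s$ for all intervals $I$. This is due to Feng and Lau \cite{FL}, and it also follows from Proposition~\ref{prop:sum} in dimension one. Indeed, taking $\e=1/2$, $\tau=1$, $F=L$ and a fixed even $N\geq N_0$, we get
\[
\mu(I)^N\leq\mu^{\otimes N}\{|L|\leq N|I|\}\ll|I|^{1/2}.
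\]

Next, for each $(x,u)\in[0,1]\times\Sigma$ there is $k\geq0$ with $u\cdot Q^{(k+1)}(x)\neq0$. For a non-degenerate curve this holds with some $k<d$. For an analytic curve, its failure would give $u\cdot Q'\equiv0$ on $U$, and then \eqref{eq:det} would vanish identically. By compactness, $[0,1]\times\Sigma$ is covered by finitely many sets $I\times V$, with $I\subset U$ an interval, on each of which $|u\cdot Q^{(k+1)}(x)|\geq c$ for some fixed $k\geq0$ and $c>0$.

Fix one such set, take $u\in V$, and let $g=u\cdot Q'$. It suffices to bound the measure of $E=\{x\in I:|g(x)|\leq\delta\}$ for small $\delta$. If $k=0$, then $E$ is empty for $\delta<c$. Suppose that $k\geq1$, and that $x_0,\dots,x_k\in E$ are pairwise at least $r$ apart. The mean value theorem for divided differences gives
\[
\frac{c}{k!}\leq\Big|\sum_{i=0}^k\frac{g(x_i)}{\prod_{j\neq i}(x_i-x_j)}\Big|\leq\frac{(k+1)\delta}{r^k}.
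\]
This is impossible when $r$ is a large constant multiple of $\delta^{1/k}$. For that $r$, a maximal $r$-separated subset of $E$ has at most $k$ points. So $E$ is covered by $k$ intervals of length $2r$, and $\mu(E)\ll\delta^{s/k}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:tangent}}]
For $1\leq k\leq d$, use the Gram--Schmidt process to choose $u_k\in\Sigma$ orthogonal to the $d-1$ vectors $Q'(a_j)$, $j\neq k$, as a Borel function of $(a_j)_{j\neq k}$. Apply Lemma~\ref{lem:sublevel} in the variable $a_k$. By Fubini's theorem, outside a set of $\mu^{\otimes d}$-measure $O(\delta^\beta)$ we have $|u_k\cdot Q'(a_k)|>d\delta$ for every $k$. In that case the matrix with rows $u_k/(u_k\cdot Q'(a_k))$ is the inverse of $M(a)$, and its norm is at most $1/\delta$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Ahlfors regular measures: proof of Theorem~\ref{thm:AD}}

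The arguments above use only two facts about pieces: $\mu$ is a $1$-piece, and Lemma~\ref{lem:pieces} holds. So it is enough to define pieces with these properties for an Ahlfors regular measure $\mu$. As before, we assume that $K=\supp\mu$ has convex hull $[0,1]$.

We use Christ's dyadic cubes \cite[Theorem 11]{Ch90} for the doubling space $(K,\mu)$. That theorem provides constants $\delta\in(0,1)$ and $0<c<A$, and families $\mathcal D_k$, $k\in\Z$, of disjoint relatively open subsets of $K$, such that:
\begin{itemize}
\item each $\mathcal D_k$ covers $K$ up to a $\mu$-null set;
\item for $l\geq k$, each member of $\mathcal D_l$ lies in a member of $\mathcal D_k$;
\item each member of $\mathcal D_k$ has diameter at most $A\delta^k$ and contains a ball of $K$ of radius $c\delta^k$.
\end{itemize}
Given $0<\tau\leq1$, let $k$ be the least integer with $A\delta^k\leq\tau$. Each member of $\mathcal D_k$ has mass $\gg\tau^s$, where $s$ is the regularity exponent, so $\mathcal D_k$ is finite. Define the $\tau$-pieces to be the normalized restrictions of $\mu$ to these sets, and count $\mu$ itself as a further $1$-piece. Parts (1) and (2) of Lemma~\ref{lem:pieces} are then immediate.

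For part (3), let $|\xi|\geq1/\tau$ and put $t=1/(2|\xi|)$. By (2), it suffices to bound $|\hat\sigma(\xi)|$ when $\sigma$ is a $t$-piece. Regularity gives $\sigma(I)\ll(|I|/t)^s$ for all intervals $I$. So two independent samples from $\sigma$ are at distance $\gg t$ with probability at least $1/2$. Since $|\xi(x-y)|\leq1/2$ for $x,y\in\supp\sigma$, and $|\sin\pi z|\geq2|z|$ for $|z|\leq1/2$, we obtain
\[
1-|\hat\sigma(\xi)|^2=2\iint\sin^2\big(\pi\xi(x-y)\big)\,d\sigma(x)\,d\sigma(y)\geq8\xi^2\iint(x-y)^2\,d\sigma(x)\,d\sigma(y)\gg1.
\]
This proves (3), and with it Theorem~\ref{thm:AD}.\qed

\begin{thebibliography}{FNW02}

\bibitem[AK25]{AK} A.~Algom and O.~Khalil, \emph{$L^2$-flattening of self-similar measures on non-degenerate curves}, arXiv:2507.07321 (2025).

\bibitem[AO25]{AO} A.~Algom and T.~Orponen, \emph{Uniformly perfect measures on strictly convex planar graphs are $L^2$-flattening}, arXiv:2509.09354 (2025).

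\bibitem[BY26]{BY} A.~Banaji and H.~Yu, \emph{Fourier transform of nonlinear images of self-similar measures: qualitative aspects}, arXiv:2606.09743 (2026).

\bibitem[CCW99]{CCW} A.~Carbery, M.~Christ, and J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem[Chr85]{Ch85} M.~Christ, \emph{On the restriction of the Fourier transform to curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc. \textbf{287} (1985), 223--238.

\bibitem[Chr90]{Ch90} M.~Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem[Ess66]{Es} C.~G.~Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 210--216.

\bibitem[FL09]{FL} D.-J.~Feng and K.-S.~Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. \textbf{92} (2009), 407--428.

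\bibitem[FNW02]{FNW} D.-J.~Feng, N.~T.~Nguyen, and T.~Wang, \emph{Convolutions of equicontractive self-similar measures on the line}, Illinois J. Math. \textbf{46} (2002), 1339--1351.

\bibitem[Hoc14]{Ho} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem[Kau84]{Ka} R.~Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. \textbf{26} (1984), 217--222.

\bibitem[Kha23]{Kh} O.~Khalil, \emph{Exponential mixing via additive combinatorics}, arXiv:2305.00527 (2023).

\bibitem[KLW04]{KLW} D.~Kleinbock, E.~Lindenstrauss, and B.~Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) \textbf{10} (2004), 479--523.

\bibitem[MS18]{MS} C.~A.~Mosquera and P.~Shmerkin, \emph{Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 823--834.

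\bibitem[RS20]{RS} E.~Rossi and P.~Shmerkin, \emph{On measures that improve $L^q$ dimension under convolution}, Rev. Mat. Iberoam. \textbf{36} (2020), 2217--2236.

\bibitem[Shm19]{Sh} P.~Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

\bibitem[Tsu15]{Ts} M.~Tsujii, \emph{On the Fourier transforms of self-similar measures}, Dyn. Syst. \textbf{30} (2015), 468--484.

\end{thebibliography}

\end{document}
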